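\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{fullpage}
\usepackage{euscript}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cl}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\g}{{\mathfrak g}}
\newcommand{\el}{{\mathfrak l}}
\newcommand{\es}{{\mathfrak s}}
\newcommand{\te}{{\mathfrak t}}
\newcommand{\ah}{{\mathfrak a}}
\newcommand{\ef}{{\mathfrak f}}
\newcommand{\ze}{{\mathfrak z}}
\newcommand{\BZ}{{\mathbb Z}}
\newcommand{\BR}{{\mathbb R}}
\newcommand{\ap}{\alpha}
\newcommand{\lb}{\lambda}
\newcommand{\esi}{\varepsilon}
\newcommand{\vth}{\vartheta}
\newcommand{\sfr}{\EuScript R}
\newcommand{\eP}{\EuScript P}
\newcommand{\eE}{\EuScript E}
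\newcommand{\cZ}{\mathcal Z}
\newcommand{\cX}{\mathcal X}
\newcommand{\sV}{\mathsf V}
\newcommand{\hot}{\mathsf{ht}}
\newcommand{\GR}[2]{\mathbf{#1}_{#2}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Edges of weight posets]
{Sharp bounds for the number of edges in weight posets of graded simple Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

\noindent
The ground field is algebraically closed and of characteristic zero. Let $\el$ be a reductive
Lie algebra with a fixed Cartan subalgebra and a fixed set of simple roots, and let $\sfr$ be a
finite-dimensional $\el$-module. The weights of $\sfr$ form the {\it weight poset\/} $\eP(\sfr)$.
In its Hasse diagram, two weights are joined whenever they differ by a simple root. We write
$\eE(\sfr)$ for the set of these edges and call
\[
   \cZ(\sfr)=2\,\#\eP(\sfr)-\#\eE(\sfr)
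\]
the {\it defect\/} of $\sfr$. If $\sfr$ is weight multiplicity free (\textsf{wmf}), then
$\cZ(\sfr)=2\dim\sfr-\#\eE(\sfr)$.

The modules that concern us come from a simple Lie algebra $\g$, with Coxeter number $h$, and
a grading
\[
   \g=\bigoplus_{i\in\BZ}\g(i) \qquad\text{or}\qquad \g=\bigoplus_{i\in\BZ_m}\g_i .
\]
Here $\el$ is the component of degree zero. A grading of the second kind is called {\it periodic}.
It is the eigenspace decomposition of an automorphism $\vth$ of order $m$, and it is said to be
{\it inner\/} or {\it outer\/} according to the type of $\vth$.

Panyushev \cite[Theorem\,0.1]{pa09} proved that $0<\cZ(\g(1))\le h$ if the module $\g(1)$ is
simple, the upper bound being strict if $\g(2)\ne0$. He also proved that $\cZ(\g_1)\ge 0$ for
inner periodic gradings, and found the cases of equality. His proofs are mostly case-by-case.
(The bound $h$ is stated in \cite{pa09} for all $\BZ$-gradings, but it has to be read for each
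simple summand of $\g(1)$ separately. For the principal grading of $\mathfrak{sl}_3$, one has
$\cZ(\g(1))=4>h$.) Thus, for a $\BZ$-grading such that $\g(1)$ has $k$ simple summands, that
theorem gives $\cZ(\g(1))\le kh$. It contains no upper bound for periodic gradings and does not
cover outer ones, where $\g_1$ need not be \textsf{wmf}.

In this article, we show that the number of summands is irrelevant, and that two-sided bounds
hold in every nonzero degree for every grading, outer ones included. Recall that a
$\BZ$-grading (resp. a periodic grading) is given by assigning a degree $s_\ap\ge0$ to each
vertex $\ap$ of the Dynkin diagram (resp. of an affine Dynkin diagram). The vertices of degree
one form a set $\Pi_1$, which indexes the simple summands $\sfr_\ap$ of $\g(1)$ (resp. $\g_1$).
Let $a_\ap$ be the coefficient of $\ap$ in the highest root (resp. in the minimal positive
imaginary root). A grading is {\it standard\/} if all $s_\ap\le1$.

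\begin{thm}  \label{thm:main}
Let $\g$ be a simple Lie algebra.

1) For any $\BZ$-grading and any $i\ne 0$ such that $\g(i)\ne0$, we have
\[
    0<\cZ(\g(i))\le 2h-2 .
\]
Moreover, $\sum_{\ap\in\Pi_1}a_\ap\cZ(\sfr_\ap)\le 2h-2$. The equality $\cZ(\g(1))=2h-2$ holds
if and only if $\g$ is of type $\GR{A}{n}$, the grading is standard, and the end vertices of the
diagram lie in $\Pi_1$.

2) For any periodic grading with $m\ge2$, inner or outer, and any $i\ne0$, we have
\[
    0\le \cZ(\g_i)\le 2h .
\]
Moreover, $\sum_{\ap\in\Pi_1}a_\ap\cZ(\sfr_\ap)\le 2h$. If $\g_1\ne0$, then
\begin{itemize}
\item $\cZ(\g_1)=0$ if and only if $\vth$ is inner, $\g$ is simply-laced, and $\g_0$ is semisimple;
\item $\cZ(\g_1)=2h$ if and only if either the grading is inner and standard with $a_\ap=1$ for
all $\ap\in\Pi_1$, or $\vth$ is an outer involution of $\mathfrak{sl}_{2n+1}$.
\end{itemize}
\end{thm}

\noindent
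In particular, $\#\eE(\g_i)\le2\dim\g_i$ for outer gradings as well. The value $2h$ is attained
for every $\g$ other than $\GR{E}{8},\GR{F}{4},\GR{G}{2}$. The weighted inequality also
sharpens the bound of \cite{pa09} for a single summand: it gives
$\cZ(\sfr_\ap)\le(2h-2)/a_\ap$ for $\BZ$-gradings.

The lower bounds follow from an exact formula. For a weight $\mu$, let $\mu''$ be the component
of $\mu$ orthogonal to the roots of $\el$.

\begin{thm}  \label{thm:formula}
Let $\sfr$ be a component of nonzero degree of a $\BZ$-grading or a periodic grading of $\g$. Then
\begin{equation}  \label{eq:formula}
   \cZ(\sfr)=2z(\sfr)+2\sum_{\mu\in\eP(\sfr)\setminus\{0\}}\frac{|\mu''|^2}{|\mu|^2}+\cX(\sfr),
\end{equation}
where $z(\sfr)=1$ if $0\in\eP(\sfr)$, $z(\sfr)=0$ otherwise, and $\cX(\sfr)$ is the non-negative
integer obtained by counting the strings of weights in the directions of the simple roots
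of\/ $\el$ with the multiplicities given in Lemma~\ref{lm:excess}.
\end{thm}

\noindent
This settles several questions raised in \cite{pa09}. It gives a case-free proof that
$\cZ(\g(1))>0$, it supplies the correction to the relation $2\dim\g_1=\#\eE(\g_1)$ in the
multiply-laced case, and it accounts for the link with the determinant of the Cartan matrix
suggested in \cite[Remark\,4.8]{pa09}. It also extends the formula for $\sum_{i\ge1}\cZ(\g(i))$
in \cite[Theorem\,0.2]{pa09} to all types.

The closest later result known to us is due to Rush \cite[Theorem\,1.7]{rush}. It implies that
$\#\eE(\sfr)/\dim\sfr=2|\lb|^2/|\beta|^2$ for a minuscule module with highest weight $\lb$ over a
simply-laced algebra, where $\beta$ is a root. For $\BZ$-gradings and inner gradings of
simply-laced algebras, \eqref{eq:formula} can be deduced from this, and our
Proposition~\ref{prop:angle} extends this edge count to arbitrary modules. Counting edges along
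root strings goes back to \cite[Sect.\,2]{pa06}. The function $\hot(\gamma)+\hot(w_0\gamma)$,
which enters our upper bounds, is used for maximal Levi subalgebras in \cite[Sect.\,2]{pa19}.

The plan is as follows. Notation and the required facts on gradings are collected in
\S\,\ref{sec:general}. In \S\,\ref{sec:count}, we count the edges of a weight poset in two
ways. These counts are applied to $\BZ$-gradings in \S\,\ref{sec:Z} and to periodic gradings in
\S\,\ref{sec:periodic}. This proves everything except the upper bounds for $i\ne1$, which are
obtained in \S\,\ref{sec:higher}. The classification of \textsf{wmf}-modules is never used.
The list of Dynkin diagrams is needed only to compare Coxeter numbers, to name the extremal
cases, and in \S\,\ref{sec:higher}.

\section{Generalities}  \label{sec:general}

\subsection{Weights, strings, edges}
Let $\te_0$ be the Cartan subalgebra of $\el$, $\Delta_0$ the root system, $\Pi_0$ the set of
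simple roots, $W_0$ the Weyl group, and $w_0\in W_0$ the longest element. All modules are
finite-dimensional and $\te_0$-diagonalisable. Their weights are regarded as vectors of a
Euclidean space $\sV$ with a $W_0$-invariant inner product. For a graded algebra $\g$, the space
$\sV$ is spanned by the $\te_0$-weights of $\g$ and the inner product comes from the Killing form.
Set $\mu^\vee=2\mu/|\mu|^2$ for $\mu\ne0$. Let $\sV'$ be the span of $\Pi_0$ and $\sV''$ its
orthogonal complement. Accordingly, we write $\mu=\mu'+\mu''$.

For $\beta\in\Delta_0$, a {\it $\beta$-string\/} of $\sfr$ is a non-empty set of the form
$S=\eP(\sfr)\cap(\mu+\BZ\beta)$. By $\mathfrak{sl}_2$-theory, $S$ has no gaps, and if $\#S=l+1$,
then $\beta^\vee$ takes on $S$ the values $-l,-l+2,\dots,l$. Furthermore, the root vectors
$e_\beta$ and $f_\beta$ induce nonzero maps between the weight spaces of any two consecutive
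elements of $S$.

If $\{\mu,\mu+\beta\}$ is an edge of $\sfr=\bigoplus_j\sfr_j$, then $(\mu,\beta)<0$ or
$(\mu+\beta,\beta)>0$. Hence it is an edge of one of the $\sfr_j$. Therefore, if different
$\sfr_j$ have no nonzero weights in common, then
\begin{equation}  \label{eq:additive}
    \cZ(\sfr)-2z(\sfr)=\sum_j\bigl(\cZ(\sfr_j)-2z(\sfr_j)\bigr).
\end{equation}

\subsection{$\BZ$-gradings}
All $\BZ$-gradings are assumed to be non-trivial. Here $\el=\g(0)$, and $\te_0$ is a Cartan
subalgebra of $\g$. Let $\Delta$ be the root system of $\g$ and $\Delta(i)$ the set of roots of
degree $i$. We choose the set of simple roots $\Pi$ so that the degree $s_\ap$ of each $\ap\in\Pi$
is non-negative, and put $\Pi_j=\{\ap\in\Pi\mid s_\ap=j\}$. The highest root
$\theta=\sum_{\ap\in\Pi}a_\ap\ap$ has height $\hot(\theta)=h-1$. One has
$\g(1)=\bigoplus_{\ap\in\Pi_1}\sfr_\ap$, where $\sfr_\ap$ is the simple $\g(0)$-module with
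lowest weight $\ap$, see \cite[Ch.\,3, \S\,3.5]{gov}.
As in \cite{pa09}, a grading is $1$-{\it standard\/} if $\Pi=\Pi_0\sqcup\{\ap\}$ and $s_\ap=1$.
It is {\it short\/} if, in addition, $a_\ap=1$.

\subsection{Periodic gradings}  \label{subs:kac}
Let $\vth$ be an automorphism of $\g$ of order $m\ge1$, $\zeta$ a primitive $m$-th root of
unity, and $\g_i$ the $\zeta^i$-eigenspace of $\vth$. Here $\el=\g_0$. Let $r\in\{1,2,3\}$ be the
order of $\vth$ modulo inner automorphisms. We use Kac's description of $\vth$ in the following
form, see \cite[\S\S\,8.1--8.6]{kac} and \cite[\S\,8]{vi76}.

The centraliser $\te$ of $\te_0$ is a Cartan subalgebra of $\g$, on which $\vth$ acts as a
diagram automorphism of order $r$. If $\g$ is of type $\GR{X}{N}$, then
$\bigoplus_{i\in\BZ}\g_it^i$ is the derived algebra of the affine algebra of type
$\GR{X}{N}^{(r)}$, taken modulo its centre. Its simple roots $\ap\in\widehat\Pi$ can be chosen to
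have $t$-degrees $s_\ap\ge0$, and $m=r\sum a_\ap s_\ap$, where
$\delta=\sum_{\ap\in\widehat\Pi}a_\ap\ap$ is the minimal positive imaginary root. Put
$\Pi_j=\{\ap\in\widehat\Pi\mid s_\ap=j\}$. The restriction $\gamma\mapsto\bar\gamma$ from the
affine root lattice to $\te_0$ has kernel $\BZ\delta$ and preserves the Cartan integers of real
roots. We need the following consequences.
\begin{itemize}
\item[(K1)] For $i\ge1$, restriction maps the roots of degree $i$ bijectively onto $\eP(\g_i)$,
and the real roots correspond to the nonzero weights. Hence the nonzero weights of $\g_i$ have
multiplicity one, and $(\mu,\nu^\vee)\in\BZ$ for all nonzero $\te_0$-weights $\mu,\nu$ of $\g$.
\item[(K2)] Restriction identifies $\Pi_0$ with a set of simple roots of $\g_0$. One has
$\g_1=\bigoplus_{\ap\in\Pi_1}\sfr_\ap$, where $\sfr_\ap$ is simple with lowest weight $\bar\ap$.
The affine roots of $\sfr_\ap$ lie in $\ap+\BZ\Pi_0$, so the sets $\eP(\sfr_\ap)$ are pairwise
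disjoint.
\end{itemize}
Finally, put $\hat h=\hot(\delta)=\sum a_\ap$. If $r=1$, then $\hat h=h$. For $r>1$, the tables in
\cite[Ch.\,4]{kac} give
\[
\begin{array}{c|ccccc}
   & \GR{A}{2n}^{(2)} & \GR{A}{2n-1}^{(2)} & \GR{D}{n+1}^{(2)} & \GR{E}{6}^{(2)} & \GR{D}{4}^{(3)}\\ \hline
 \hat h \rule{0pt}{2.6ex} & 2n+1 & 2n-1 & n+1 & 9 & 4\\
 h      & 2n+1 & 2n   & 2n  & 12 & 6
\end{array}
\]
Thus $\hat h\le h$, with equality only for $r=1$ and for $\GR{A}{2n}^{(2)}$.

\section{Two ways of counting edges}  \label{sec:count}

\noindent
In this section, we count edges first by strings and then by levels. The first count yields
lower bounds for the defect, and the second yields upper bounds.

Define the {\it excess\/} of a $\beta$-string $S$ and of a module $\sfr$ by
\[
   x(S)=2\sum_{\mu\in S\setminus\{0\}}\frac{(\mu,\beta)^2}{|\mu|^2|\beta|^2}-(\#S-1),
   \qquad
   \cX(\sfr)=\sum_{\beta\in\Pi_0}\ \sum_{\beta\text{-strings }S}x(S).
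\]

\begin{prop}  \label{prop:angle}
Equality \eqref{eq:formula} holds for every $\el$-module $\sfr$.
\end{prop}
\begin{proof}
Set $\eP^*=\eP(\sfr)\setminus\{0\}$ and consider the operator
\[
    T:\sV'\to\sV',\qquad T(v)=\sum_{\mu\in\eP^*}\frac{(\mu,v)}{|\mu|^2}\,\mu' .
\]
Its trace equals $\sum_{\mu\in\eP^*}|\mu'|^2/|\mu|^2$. Since $\eP^*$ is $W_0$-stable, $T$ commutes
with the reflection in any $\beta\in\Pi_0$. Hence $\beta$ is an eigenvector of $T$, with eigenvalue
$(T\beta,\beta)/|\beta|^2$. As $\Pi_0$ is a basis of $\sV'$, we get
\[
   \sum_{\beta\in\Pi_0}\sum_{\mu\in\eP^*}\frac{(\mu,\beta)^2}{|\mu|^2|\beta|^2}
   =\sum_{\mu\in\eP^*}\frac{|\mu'|^2}{|\mu|^2}
   =\#\eP^*-\sum_{\mu\in\eP^*}\frac{|\mu''|^2}{|\mu|^2}.
\]
For $\beta\in\Pi_0$, a $\beta$-string $S$ carries $\#S-1$ edges, and every edge lies in exactly one
such string. So twice the left-hand side equals $\#\eE(\sfr)+\cX(\sfr)$. It remains to use
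$\#\eP(\sfr)=\#\eP^*+z(\sfr)$.
\end{proof}

For a general module, the excess can be negative. What is special about gradings is that not only
$(\mu,\beta^\vee)$ but also $(\beta,\mu^\vee)$ is an integer.

\begin{lm}  \label{lm:excess}
Let $\sfr$ be as in Theorem~\ref{thm:formula} and let $S$ be a $\beta$-string of $\sfr$. Then
$\#S\le5$, and $x(S)$ is the following non-negative integer, where $\mu$ is an end of $S$:
\[
\begin{array}{c|cccccc}
 \#S & 1 & 2 & 3,\ 0\notin S & 3,\ 0\in S & 4 & 5\\ \hline
 x(S) \rule{0pt}{2.6ex} & 0 & |\beta|^2/|\mu|^2-1 & 0 & 2 & 1 & 4
\end{array}
\]
If $x(S)=0$, then $|(\nu,\beta^\vee)|=|\nu|^2/|\beta|^2\in\{1,2\}$ for each $\nu\in S$ not
orthogonal to $\beta$.
\end{lm}
\begin{proof}
Let $\#S=l+1$. The case $l=0$ is clear. Let $l\ge1$, and let $\mu$ be the end with
$(\mu,\beta^\vee)=l$. Then $c=(\beta,\mu^\vee)=l|\beta|^2/|\mu|^2$ is a positive integer; for
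periodic gradings, this is (K1). By the Cauchy--Schwarz inequality, $lc\le4$, with equality
precisely when $\mu$ is proportional to $\beta$. Each end of $S$ contributes $lc/2$ to the
first term in the definition of $x(S)$. Hence $x(S)$ is equal to $l(c-1)$ plus the contribution of
the interior weights.

If $l=1$, then $x(S)=c-1$. If $l=2$, then the interior weight is orthogonal to $\beta$, and
$c=2$ if and only if $\mu=\beta$. If $l=3$, then $c=1$, and the two interior weights have length
$|\beta|$ and contribute $1/2$ each. If $l=4$, then $c=1$ and $S=\{0,\pm\beta,\pm2\beta\}$, and the
weights $\pm\beta$ contribute $2$ each. This gives the table. It also shows that $x(S)=0$
forces $c=1$ and $l\le2$, which is the last assertion.
\end{proof}

\noindent
Proposition~\ref{prop:angle} and Lemma~\ref{lm:excess} together prove Theorem~\ref{thm:formula}.

If $\sfr$ is simple, with lowest weight $\nu$, then its {\it length\/} $\ell(\sfr)$ is the height
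of $w_0\nu-\nu$ with respect to $\Pi_0$.

\begin{prop}  \label{prop:levels}
Let $\sfr$ be a simple $\el$-module whose nonzero weights have multiplicity one. Then
$\cZ(\sfr)\le\ell(\sfr)+2$.
\end{prop}
\begin{proof}
Put $\ell=\ell(\sfr)$. If $\ell=0$, then $\cZ(\sfr)=2$, so assume that $\ell\ge1$. For
$0\le j\le\ell$, let $\eP_j$ be the set of weights $\mu$ with $\hot(\mu-\nu)=j$. For
$1\le j\le\ell$, let $\Gamma_j$ be the subgraph of the Hasse diagram induced on
$\eP_{j-1}\cup\eP_j$. We claim that each $\Gamma_j$ is connected.

Since $w_0\Pi_0=-\Pi_0$, the element $w_0$ takes $\eP_j$ to $\eP_{\ell-j}$ and $\Gamma_j$ to
$\Gamma_{\ell+1-j}$. So it suffices to treat $j\le(\ell+1)/2$. For the same reason, the zero weight
can occur only in $\eP_{\ell/2}$. As $\sfr$ is simple, every weight other than $\nu$ has a
neighbour on the previous level. In particular, $\Gamma_1$ is connected.

Let $2\le j\le(\ell+1)/2$ and assume that $\Gamma_{j-1}$ is connected. Suppose that
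$\mu\in\eP_{j-2}$ has two different neighbours $\mu+\beta,\mu+\gamma\in\eP_{j-1}$. Since
$j-2<\ell/2$, the weight space $\sfr^\mu$ is one-dimensional. Therefore the composition of the
nonzero maps
\[
   \sfr^{\mu+\beta}\xrightarrow{\ f_\beta\ }\sfr^{\mu}\xrightarrow{\ e_\gamma\ }\sfr^{\mu+\gamma}
\]
is nonzero. But $e_\gamma$ and $f_\beta$ commute, so $e_\gamma\sfr^{\mu+\beta}\ne0$ and
$\mu+\beta+\gamma\in\eP_j$. Thus, two vertices of $\eP_{j-1}$ with a common neighbour in
$\Gamma_{j-1}$ also have one in $\Gamma_j$. It follows that $\eP_{j-1}$ lies in a single component of
$\Gamma_j$. Each vertex of $\eP_j$ has a neighbour in $\eP_{j-1}$, and the claim is proved.

Now $\Gamma_j$ has at least $\#\eP_{j-1}+\#\eP_j-1$ edges. Summing over $j$ and using
$\#\eP_0=\#\eP_\ell=1$, we obtain $\#\eE(\sfr)\ge2\,\#\eP(\sfr)-2-\ell$.
\end{proof}

\section{The defect for $\BZ$-gradings}  \label{sec:Z}

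\noindent
In this section, $\g=\bigoplus_{i\in\BZ}\g(i)$. Let $C$ and $C_0$ be the Cartan matrices of
$\Pi$ and $\Pi_0$, the empty matrix having determinant $1$.

\begin{thm}  \label{thm:Z-lower}
If $i\ne0$ and $\g(i)\ne0$, then $\cZ(\g(i))>0$. For the $1$-standard grading with
$\Pi_1=\{\ap\}$, we have
\[
   \cZ(\g(i))=i^2\,\frac{\det C}{\det C_0}\sum_{\mu\in\Delta(i)}\frac{|\ap|^2}{|\mu|^2}+\cX(\g(i)).
\]
If $\g$ is simply-laced, this becomes $\cZ(\g(i))=i^2\dim\g(i)\cdot\det C/\det C_0$.
\end{thm}
\begin{proof}
The degree is a linear function on $\sV$ that vanishes on $\sV'$. Hence $\mu''\ne0$ for all
$\mu\in\Delta(i)$, and positivity follows from Theorem~\ref{thm:formula}. In the $1$-standard
case, $\mu''=i\ap''$. The number $|\ap''|^2$ is the ratio of the Gram determinants of $\Pi$ and
$\Pi_0$, that is, $2|\ap''|^2=|\ap|^2\det C/\det C_0$. Substitute this in \eqref{eq:formula}.
If $\g$ is simply-laced, then a string of $\g(i)$ consists of at most two roots, and its excess is
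zero.
\end{proof}

The next statement explains a coincidence observed at the end of \cite[\S\,3]{pa09}.

\begin{cl}
For a $1$-standard grading of a simply-laced algebra, $\cZ(\g(1))\ge\det C$. Equality holds
if and only if $\g$ is of type $\GR{A}{n}$ or $\ap$ is the branch vertex.
\end{cl}
\begin{proof}
The module $\g(1)$ is a tensor product of non-trivial simple modules $V_j$ over the simple ideals
of $\g(0)$. Let $n_j$ and $C_j$ be the ranks and the Cartan matrices of these ideals. Then
$\dim V_j\ge n_j+1\ge\det C_j$, whence $\dim\g(1)\ge\det C_0$. Equality means that each $V_j$ is
the tautological module of $\mathfrak{sl}_{n_j+1}$ or its dual. In other words, each component of
$\Pi_0$ is a path attached to $\ap$ at one of its ends.
\end{proof}

Let $h^*$ be the dual Coxeter number of $\g$. For $\beta\in\Pi_0$, let $h_\beta$ and $h^*_\beta$
be the Coxeter and dual Coxeter numbers of the simple ideal of $\g(0)$ having $\beta$ as a root.
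In a simply-laced system, all roots are considered long.

\begin{thm}  \label{thm:sum}
For any $\BZ$-grading with $\#(\Pi\setminus\Pi_0)=k$, we have
\[
   \sum_{i\ge1}\cZ(\g(i))-kh=\sum_{i\ge1}\cX(\g(i))
   =\kappa+\sum_{\beta\in\Pi_0,\ \beta\text{ long}}\bigl((h-h^*)-(h_\beta-h^*_\beta)\bigr),
\]
where $\kappa=1$ if $\g=\GR{G}{2}$ and $\Pi_0$ consists of the short simple root, and
$\kappa=0$ otherwise.
\end{thm}
\begin{proof}
We use the well-known identity
\begin{equation}  \label{eq:coxeter}
   \sum_{\mu\in\Delta}\frac{(\mu,v)^2}{|\mu|^2}=h|v|^2,\qquad v\in\sV .
\end{equation}
(The left-hand side is a quadratic form that is invariant under the Weyl group of $\g$ and has trace
$\#\Delta=h\dim\sV$.) Summing it over an orthonormal basis of $\sV''$ gives
$2\sum_{i\ge1}\sum_{\mu\in\Delta(i)}|\mu''|^2/|\mu|^2=kh$. Together with \eqref{eq:formula}, this
is the first equality.

Let $\beta\in\Pi_0$ be long. The $\beta$-strings in $\Delta\setminus\{\pm\beta\}$ have at most two
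elements, and exactly $2h^*-4$ of them have two \cite[Theorems\,1.1,\,1.2]{pa06}. By
\eqref{eq:coxeter}, their total excess is $(2h-4)-(2h^*-4)=2(h-h^*)$. Likewise, those lying in
$\Delta_0$ have total excess $2(h_\beta-h^*_\beta)$. The difference is shared equally between
positive and negative degrees. If $\beta$ is short, then by Lemma~\ref{lm:excess} only strings
with four elements contribute. These exist only in $\GR{G}{2}$, where there is one of positive
degree.
\end{proof}

\begin{ex}
For $\GR{F}{4}$, we have $h=12$ and $h^*=9$. Going along the diagram from the short end to the
long end, the four $1$-standard gradings give the sums $12+2\cdot2$, $12+2\cdot3$, $12+3$, and
$12+1$. These are the values $16,18,15,13$ listed in \cite[Example\,3.4]{pa09}.
\end{ex}

We turn to upper bounds. Consider the linear function
\begin{equation}  \label{eq:phi}
     \varphi(\gamma)=\hot(\gamma)+\hot(w_0\gamma)
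\end{equation}
on the root lattice of $\g$. Since $w_0\Pi_0=-\Pi_0$, it vanishes on $\Pi_0$. If $\ap$ is a simple
root outside $\Pi_0$, then $w_0\ap$ is a positive root, so $\varphi(\ap)\ge2$. If $\ap\in\Pi_1$,
then $\ell(\sfr_\ap)=\hot(w_0\ap)-1$, and Proposition~\ref{prop:levels} gives
\begin{equation}  \label{eq:Z<phi}
     \cZ(\sfr_\ap)\le\ell(\sfr_\ap)+2=\varphi(\ap).
\end{equation}

\begin{lm}[{cf. \cite[Theorem\,3.5]{pa09}}]  \label{lm:short}
For a short grading, $\cZ(\g(1))=\ell(\g(1))+2=h$.
\end{lm}
\begin{proof}
By the first equality in Theorem~\ref{thm:sum} and by \eqref{eq:Z<phi}, we have
$h\le\cZ(\g(1))\le\ell(\g(1))+2=1+\hot(w_0\ap)\le h$.
\end{proof}

\begin{thm}  \label{thm:Z-upper}
For any $\BZ$-grading, $\cZ(\sfr_\ap)\le h$ for all $\ap\in\Pi_1$, and
\[
    \cZ(\g(1))\le\sum_{\ap\in\Pi_1}a_\ap\cZ(\sfr_\ap)\le h-1+\hot(w_0\theta)\le2h-2 .
\]
One has $\cZ(\g(1))=2h-2$ if and only if $\g$ is of type $\GR{A}{n}$, the grading is standard, and
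$\Pi_1$ contains the end vertices.
\end{thm}
\begin{proof}
The first assertion follows from \eqref{eq:Z<phi}, because $\hot(w_0\ap)\le h-1$. By
\eqref{eq:additive}, $\cZ(\g(1))=\sum_{\ap\in\Pi_1}\cZ(\sfr_\ap)$. Each string of $\sfr_\ap$ is a
string of $\g(1)$, so $\cZ(\sfr_\ap)\ge0$ by Proposition~\ref{prop:angle} and
Lemma~\ref{lm:excess}. This gives the first inequality of the chain. Next,
\[
   \sum_{\ap\in\Pi_1}a_\ap\cZ(\sfr_\ap)\le\sum_{\ap\in\Pi\setminus\Pi_0}a_\ap\varphi(\ap)
   =\varphi(\theta)=h-1+\hot(w_0\theta)\le 2h-2.
\]

Suppose that $\cZ(\g(1))=2h-2$. Then
$\sum_{\ap\in\Pi_1}\varphi(\ap)=\sum_{\ap\notin\Pi_0}a_\ap\varphi(\ap)=2h-2$. Hence the grading is
standard, $a_\ap=1$ on $\Pi_1$, and $w_0\theta=\theta$. As $\theta$ is dominant, the last condition
says that $\theta$ is orthogonal to $\Pi_0$. Outside type $\GR{A}{n}$, the simple root that is not
orthogonal to $\theta$ has $a_\ap=2$, so these conditions are incompatible. In type $\GR{A}{n}$,
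they are the conditions of the theorem.

Conversely, assume these conditions. For $\ap\in\Pi_1$, take the component of $\Pi_0\cup\{\ap\}$
that contains $\ap$. Then $\sfr_\ap$ is the part of degree one in a short grading of the
corresponding simple subalgebra. By Lemma~\ref{lm:short}, $\cZ(\sfr_\ap)=\varphi(\ap)$. Hence
$\cZ(\g(1))=\varphi(\theta)=2h-2$.
\end{proof}

\begin{rmk}
For a $1$-standard grading with $a_\ap\ge2$, the theorem replaces the bound $h-1$ of \cite{pa09} with
$\lfloor(2h-2)/a_\ap\rfloor$. In this special case, the values of $\cZ(\g(1))$ are tabulated
in \cite[\S\,3]{pa09}. They show that our bound is attained for $a_\ap=2,3,4$, for instance in
$\GR{B}{n}$, $\GR{G}{2}$, $\GR{F}{4}$, with values $2n-1$, $3$, $5$, respectively.
\end{rmk}

\section{The defect for inner and outer periodic gradings}  \label{sec:periodic}

\noindent
We use the notation of \S\,\ref{subs:kac}. For inner $\vth$, the next theorem is due to
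Panyushev \cite[Theorems\,4.1,\,4.2]{pa09}. The proof below treats inner and outer automorphisms
simultaneously.

\begin{thm}  \label{thm:per-lower}
Let $m\ge2$. Then $\cZ(\g_i)\ge0$ for all $i\ne0$. If $\g_1\ne0$, then $\cZ(\g_1)=0$ if and only
if $\vth$ is inner, $\g$ is simply-laced, and $\g_0$ is semisimple.
\end{thm}
\begin{proof}
All three terms in \eqref{eq:formula} are non-negative. If $\vth$ is inner and $\g$ is
simply-laced, then $z(\g_1)=\cX(\g_1)=0$. If $\g_0$ is semisimple, then the middle term vanishes
too. It remains to prove the converse. Put $\eP=\eP(\g_1)$ and suppose that $\cZ(\g_1)=0$. Then
$0\notin\eP$, $\eP\subset\sV'$, and all $\beta$-strings with $\beta\in\Pi_0$ have zero excess.

a) Take $\ap\in\Pi_1$. Then $\bar\ap$ is a linear combination of $\Pi_0$. Up to a scalar, the only
linear relation between the restrictions of the simple roots is $\bar\delta=0$, and it involves all
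of them. Hence $\widehat\Pi=\Pi_0\sqcup\{\ap\}$. So $\g_0$ is semisimple and $\g_1$ is a simple
module. By Lemma~\ref{lm:excess} and $W_0$-invariance,
\begin{equation}  \label{eq:dagger}
   |(\mu,\beta^\vee)|=|\mu|^2/|\beta|^2\in\{1,2\}\quad
   \text{for all $\mu\in\eP$, $\beta\in\Delta_0$ with $(\mu,\beta)\ne0$.}
\end{equation}

b) Let $\mu\in\eP$ be a weight of minimal length, and rescale the inner product so that
$|\mu|^2=2$. If $(\mu,\beta^\vee)=2$ for some $\beta\in\Delta_0$, then $\mu-\beta$ is a shorter
weight. So \eqref{eq:dagger} shows that $|\beta|^2=2$ whenever $(\mu,\beta)\ne0$. Let $\Phi$ be the
union of the irreducible components of $\Delta_0$ that are not orthogonal to $\mu$. The
$W_0$-orbit of a root spans the same space as its component. Hence $|\beta|^2=2$ for all
$\beta\in\Phi$, and $Q=\BZ\Phi$ is an even lattice. We have $\mu\in\BR\Phi$. On the other hand,
$\mu\notin Q$, because a simple module with a weight in the root lattice has the zero weight.

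c) We show that all weights in $\eP$ have the same length. Assume that $\lb\in\eP$ and
$|\lb|^2>2$. Let $\xi$ be the orthogonal projection of $\lb$ to $\BR\Phi$. Since
$\lb-\mu\in\BZ\Delta_0$, we have $\xi\in\mu+Q$. Therefore $\xi\notin Q$, and $|\xi|^2$ is a positive
even integer. In particular, $\lb$ is not orthogonal to $\Phi$. Now \eqref{eq:dagger} gives
$|\lb|^2=4$ and $(\xi,\beta^\vee)\in\{0,\pm2\}$ for all $\beta\in\Phi$. Thus
$|\xi|^2\in\{2,4\}$, and $\eta=\xi/2$ is an integral weight of $\Phi$.

The elements of the orbit $W_0\eta$ sum to zero, so $(\eta,\eta_1)<0$ for some
$\eta_1\in W_0\eta$. As $\eta-\eta_1\in Q$, the number $|\eta-\eta_1|^2$ is an even integer, and
\[
   \tfrac12|\xi|^2=2|\eta|^2<|\eta-\eta_1|^2\le4|\eta|^2=|\xi|^2 .
\]
For both values of $|\xi|^2$, this forces $|\eta-\eta_1|^2=4|\eta|^2$. Hence $\eta_1=-\eta$ and
$\xi=\eta-\eta_1\in Q$, a contradiction.

d) By c), we may take $\mu=\bar\ap$ in b). The affine diagram is connected, so $\Phi=\Delta_0$.
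Thus all roots in $\widehat\Pi$ have the same length. This means that $r=1$ and $\g$ is
simply-laced.
\end{proof}

\begin{thm}  \label{thm:per-upper}
For any $m\ge1$, we have
\[
    \cZ(\g_1)\le\sum_{\ap\in\Pi_1}a_\ap\cZ(\sfr_\ap)\le2\hat h\le2h .
\]
For $m\ge2$, the equality $\cZ(\g_1)=2h$ holds exactly in the two cases listed in
Theorem~\ref{thm:main}.
\end{thm}
\begin{proof}
If $m=1$, then $\Pi_1=\{\ap\}$ with $a_\ap=1$, and the first inequality is an equality. If $m\ge2$,
it follows from (K2) as in the proof of Theorem~\ref{thm:Z-upper}.

The group $W_0$ is a finite parabolic subgroup of the affine Weyl group. So
\eqref{eq:phi} defines a linear function $\varphi$ on the affine root lattice, heights being taken
with respect to $\widehat\Pi$. As before, $\varphi=0$ on $\Pi_0$ and $\varphi\ge2$ on
$\widehat\Pi\setminus\Pi_0$. By (K1), Proposition~\ref{prop:levels} applies to each $\sfr_\ap$,
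hence \eqref{eq:Z<phi} remains valid. Since $w_0\delta=\delta$, we obtain
\begin{equation}  \label{eq:delta}
   \sum_{\ap\in\Pi_1}a_\ap\cZ(\sfr_\ap)\le\sum_{\ap\in\widehat\Pi\setminus\Pi_0}a_\ap\varphi(\ap)
   =\varphi(\delta)=2\hat h .
\end{equation}

Let $m\ge2$ and $\cZ(\g_1)=2h$. Comparing $\cZ(\g_1)\le\sum_{\ap\in\Pi_1}\varphi(\ap)$ with
\eqref{eq:delta}, we see that the grading is standard, $a_\ap=1$ on $\Pi_1$, and $\hat h=h$. If
$r=1$, this is the first case of Theorem~\ref{thm:main}. If $r>1$, the diagram is
$\GR{A}{2n}^{(2)}$. It has a single vertex with $a_\ap=1$, so $m=2$. We now check that the bound is
attained in both cases.

\textbullet\quad In the first case, $\#\Pi_1=m\ge2$. For $\ap\in\Pi_1$, the component $D$ of
$\Pi_0\cup\{\ap\}$ that contains $\ap$ is a proper subdiagram, hence of finite type. Let $\theta_D$
be its highest root. As $r=1$, the difference $\delta-\theta_D$ is a root. It is positive, since its
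coefficients outside $D$ are. So $\ap$ occurs in $\theta_D$ with coefficient $1$, and $\sfr_\ap$
comes from a short grading of the simple algebra with diagram $D$. By Lemma~\ref{lm:short},
$\cZ(\sfr_\ap)=\varphi(\ap)$. Hence $\cZ(\g_1)=\varphi(\delta)=2h$.

\textbullet\quad In the second case, $\g_0=\mathfrak{so}_{2n+1}$, and $\g_1$ consists of the
traceless symmetric matrices. Its weights are $0$, $\pm\esi_j$, $\pm2\esi_j$, $\pm\esi_j\pm\esi_k$.
For $\beta=\esi_j-\esi_{j+1}$, the strings of nonzero excess are $\{0,\pm\beta\}$ and
$\pm\{\esi_j,\esi_{j+1}\}$, with total excess $2+1+1$. For $\beta=\esi_n$, the only one is
$\{0,\pm\beta,\pm2\beta\}$, with excess $4$. By \eqref{eq:formula}, $\cZ(\g_1)=2+4n=2h$.
\end{proof}

\begin{ex}
1) The algebra $\GR{D}{4}$ has an outer automorphism of order $3$ with $\g_0=\mathfrak{sl}_3$ and
$\g_1$ the space of ternary cubics. There are $10$ weights and $12$ edges, so
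$\cZ(\g_1)=8=2\hat h$. In \eqref{eq:formula}, this appears as $2+0+2\cdot(2+1)$.

2) For the outer involution of $\mathfrak{sl}_{2n}$ with $\g_0=\mathfrak{sp}_{2n}$, the weights of
$\g_1$ are the short roots of $\g_0$ and zero. Here $\cX(\g_1)=4(n-1)$ and
$\cZ(\g_1)=4n-2=2\hat h$. The zero weight has multiplicity $n-1$, so
$2\dim\g_1-\#\eE(\g_1)=6n-6$, which exceeds $2h$ for $n\ge4$. Thus, in the upper bound for outer
gradings, the weights must be counted without multiplicities.
\end{ex}

\section{Upper bounds in arbitrary degree}  \label{sec:higher}

\noindent
Following Vinberg \cite{vi76}, one can regard any homogeneous component as the component of
degree one of a graded reductive subalgebra. This subalgebra need not be simple, so we have to
control the Coxeter numbers of its simple ideals. For a reductive algebra $\es$, or for its Dynkin
diagram, let $H(\es)$ denote the sum of these numbers.

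\begin{lm}  \label{lm:coxeter}
Let $\es$ be the fixed point algebra of an automorphism of $\g$ of finite order. Then
$H(\es)\le h$, unless $\g=\GR{D}{4}$ and $\es=4\GR{A}{1}$.
\end{lm}
\begin{proof}
a) Deleting a vertex $\ap$ from a connected diagram of finite type does not increase $H$. Indeed,
let $h'$ be the Coxeter number of the diagram and $h_1,\dots,h_c$ those of the resulting
components. The highest roots of the components have disjoint supports, and their coefficients do
not exceed those of the highest root of the whole diagram. Hence
$\sum_j(h_j-1)\le h'-1-a_\ap$. Furthermore, $c\le a_\ap+1$, because $c\le3$ and $a_\ap\ge2$ at a
branch vertex. So $\sum_jh_j\le h'$.

By (K2), the diagram of $\es$ is a proper subdiagram of $\GR{X}{N}^{(r)}$. A proper subdiagram of
$4\GR{A}{1}$ has $H\le6=h(\GR{D}{4})$. It therefore suffices to consider the deletion of one
vertex $\ap$ from the affine diagram.

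b) Let $r=1$. As in the proof of Theorem~\ref{thm:per-upper}, the coefficients of the highest roots
of the $c$ components do not exceed those of $\delta$. Hence $H(\es)\le h-a_\ap+c$. In the extended
Dynkin diagrams, $c\le a_\ap$ except at the branch vertices of $\GR{B}{n}^{(1)}$ and
$\GR{D}{n}^{(1)}$. At these vertices, $\es=2\GR{A}{1}+\GR{B}{n-2}$ or
$\es=2\GR{A}{1}+\GR{D}{n-2}$, and $H(\es)=h$ unless $\g=\GR{D}{4}$.

c) Let $r>1$. The twisted diagrams give the following possibilities:
\[
\begin{array}{c|c|c}
 \text{diagram} & \es & h\\ \hline
 \GR{A}{N-1}^{(2)} \rule{0pt}{3ex} & \mathfrak{so}_p\oplus\mathfrak{sp}_{N-p} & N\\
 \GR{D}{n+1}^{(2)} & \mathfrak{so}_{2p+1}\oplus\mathfrak{so}_{2n-2p+1} & 2n\\
 \GR{E}{6}^{(2)} & \GR{F}{4},\ \GR{C}{4},\ \GR{B}{3}+\GR{A}{1},\ \GR{A}{3}+\GR{A}{1},\ 2\GR{A}{2} & 12\\
 \GR{D}{4}^{(3)} & \GR{G}{2},\ \GR{A}{2},\ 2\GR{A}{1} & 6
\end{array}
\]
Since $H(\mathfrak{so}_p)\le p$ and $H(\mathfrak{so}_{2p+1})=H(\mathfrak{sp}_{2p})=2p$, we have
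$H(\es)\le h$ in every row.
\end{proof}

\begin{thm}  \label{thm:Z-all}
For any $\BZ$-grading and any $i\ne0$, we have $\cZ(\g(i))\le2h-2$.
\end{thm}
\begin{proof}
We may assume that $\g(i)\ne0$. The subalgebra $\es=\bigoplus_{j\in\BZ}\g(ij)$ is the fixed point
algebra of an automorphism of finite order. Grade it by $j$. Then $\g(i)$ is the sum of the
components of degree one of the simple ideals of $\es$. Let $c\ge1$ be the number of these
ideals. By \eqref{eq:additive} and Theorem~\ref{thm:Z-upper}, $\cZ(\g(i))\le2H(\es)-2c$. By
Lemma~\ref{lm:coxeter}, this is at most $2h-2$. (In the exceptional case, it equals $8<10$.)
\end{proof}

\begin{thm}  \label{thm:per-all}
For any periodic grading and any $i\ne0$, we have $\cZ(\g_i)\le2h$.
\end{thm}
\begin{proof}
Let $d\ge2$ be the order of $\omega=\zeta^i$, let $\es$ be the fixed point algebra of $\vth^d$, and
let $\ze$ be the centre of $\es$. Both $\g_0$ and $\g_i$ lie in $\es$, and $\vth$ permutes the simple
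ideals of $\es$. For an orbit $O$ of this permutation, let $V_O$ be the intersection of $\g_i$ with
the sum of the ideals in $O$. Then
\[
   \g_i=(\ze\cap\g_i)\oplus\bigoplus_O V_O ,
\]
and different summands have no nonzero weights in common, by (K1).

Let $\ah\in O$ and $p=\#O$, so that $p$ divides $d$. Projection to $\ah$ identifies the
$\vth$-fixed points in the sum of the ideals in $O$ with the $\vth^p$-fixed points in $\ah$. It
also identifies $V_O$ with the $\omega^p$-eigenspace of $\vth^p$ in $\ah$. If $V_O\ne0$, then both
$\omega^p$ and $\vth^p|_\ah$ have order $d/p$. So Theorem~\ref{thm:per-upper} gives
$\cZ(V_O)\le2h(\ah)$.

a) {\sl Suppose that $\ze\cap\g_i=0$, or that some $V_O$ has the zero weight.} This covers all
inner $\vth$, since then $0\notin\eP(\g_i)$. By \eqref{eq:additive},
\[
    \cZ(\g_i)\le\sum_O\cZ(V_O)\le2H(\es).
\]
In view of Lemma~\ref{lm:coxeter}, only the case $\g=\GR{D}{4}$, $\es=4\GR{A}{1}$ remains. If there
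are at most three orbits, then $\cZ(\g_i)\le12=2h$. Otherwise $\vth$ preserves each ideal, and so it
fixes pointwise a Cartan subalgebra of $\es$, which is also one of $\g$. Then $\vth$ acts on the root
spaces through a character $\chi$ of the root lattice. Let $\pm\beta_1,\dots,\pm\beta_4$ be the roots
of $\es$. Assume that $\cZ(\g_i)>12$. Then $\chi$ takes the value $\omega$ on at least seven of
these roots. Hence $\omega=-1$, $d=2$, and $\chi(\beta_j)=-1$ for all $j$. But
$\gamma=(\beta_1+\dots+\beta_4)/2$ is a root of $\GR{D}{4}$, and $\chi(\gamma)^2=1$. So $\gamma$ is a
root of $\es$, a contradiction.

b) {\sl Suppose that $\ze\cap\g_i\ne0$ and no $V_O$ has the zero weight.} The zero weight space of
$\g_i$ is $\te\cap\g_i$, and $\vth|_\te$ has order $r$. Hence $d=r\in\{2,3\}$ and
$\te\subset\es$. By assumption, $\omega$ is not an eigenvalue of $\vth$ on $\te\cap[\es,\es]$. The
characteristic polynomial of $\vth$ on this space is rational, because $\vth$ permutes the coroots
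of $\es$. As $r$ is prime, $\vth$ acts trivially on this space. Thus {\sl every root of $(\es,\te)$ is
fixed by $\vth$}.

Let $\ef$ be the semisimple subalgebra of $\g$ whose roots are all the $\vth$-fixed roots of
$(\g,\te)$. Then $[\es,\es]\subset\ef$, and $\vth|_\ef$ is inner. The root spaces of $\g_0$ and
the spaces of nonzero weight in $\g_i$ lie in $\ef$. By \eqref{eq:additive}, we obtain
\[
    \cZ(\g_i)=2+\cZ(\ef\cap\g_i),
\]
where the last defect refers to the induced grading of $\ef$. For $(\g,r)=(\GR{D}{n},2)$ with
$n\ge4$, $(\GR{E}{6},2)$, and $(\GR{D}{4},3)$, the algebra $\ef$ is of type $\GR{D}{n-1}$,
$\GR{D}{4}$, and $\GR{A}{2}$, respectively. It is simple, and $h(\ef)<h$. Applying a) to $\ef$, we get
$\cZ(\g_i)\le2+2h(\ef)\le2h$.

Finally, let $\g=\mathfrak{sl}_N$, $N\ge3$, with $\te$ diagonal. Here $\omega=-1$. Put
$j^*=N+1-j$. Then $\vth(X)=-BX^tB^{-1}$, where $B=\sum_jb_jE_{jj^*}$ and the $E_{jk}$ are the matrix
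units. The fixed roots are the $\esi_j-\esi_{j^*}$ with $j\ne j^*$. Setting $c_j=b_j/b_{j^*}$, we
find that
\[
   \vth(E_{jj^*})=-c_jE_{jj^*},\qquad \vth^2(E_{jk})=c_jc_k^{-1}E_{jk}.
\]
If $E_{jj^*}$ and $E_{kk^*}$ both lie in $\g_i$, then $c_j=c_k=1$. If, moreover,
$k\notin\{j,j^*\}$, then $\esi_j-\esi_k$ is a root of $\es$ that is not fixed by $\vth$, which is
impossible. So $\g_i$ has at most two nonzero weights, and $\cZ(\g_i)\le6\le2h$.
\end{proof}

Theorem~\ref{thm:main} now follows. Part 1) combines Theorems~\ref{thm:Z-lower},
\ref{thm:Z-upper}, and \ref{thm:Z-all}, and part 2) combines Theorems~\ref{thm:per-lower},
\ref{thm:per-upper}, and \ref{thm:per-all}.

\begin{rmk}
The upper bound does not extend to gradings by non-cyclic groups. Let $Q\subset P$ be the root and
weight lattices of $\GR{D}{4}$, and grade this algebra by $Q/2P\simeq\BZ_2\times\BZ_2$. The
component of degree zero is a Cartan subalgebra. Each of the other three components has eight
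weights and no edges, so its defect is $16>2h=12$.
\end{rmk}

\end{document}
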